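\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bs}{{\boldsymbol{\sigma}}}
\newcommand{\bi}{{\boldsymbol{i}}}
\newcommand{\bj}{{\boldsymbol{j}}}
\newcommand{\bl}{{\boldsymbol{l}}}
\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\ac}{\operatorname{ac}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Valued fields with an automorphism]{A short proof of quantifier elimination for valued fields with an automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

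By a {\em valued difference field} we mean a valued field $(K,v)$ together with an automorphism $\sigma$ of $K$ that maps the valuation ring onto itself. Such an automorphism acts on the residue field $\bk$, on the value group $\Gamma$, and on the structure $\RV$ of leading terms, which combines the two. The basic model theoretic question is how much of $K$ these objects remember.

For henselian fields of residue characteristic zero without an automorphism, the answer goes back to Ax and Kochen \cite{AK} and Ershov \cite{Er}. Its formulation by leading terms is due to Basarab \cite{Ba} and Kuhlmann \cite{Ku}. Value-preserving automorphisms were treated by B\'elair, Macintyre and Scanlon \cite{BMS} and by Azgin and van den Dries \cite{AD}, contractive ones by Azgin \cite{Az}, and multiplicative ones by Pal \cite{Pal}. Durhan and Onay \cite{DO} then removed all restrictions on the action on $\Gamma$: they showed that $\sigma$-henselian valued difference fields of residue characteristic zero eliminate field quantifiers relative to $\RV$. Later Rideau \cite{Ri} added analytic structure, using a different notion of $\sigma$-henselianity, and Ramello \cite{Ra} treated endomorphisms.

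We give a short and self-contained proof of the main theorem of Durhan and Onay \cite[Theorem 6.2]{DO}, which is Theorem~\ref{main} below. Its consequences are derived in Section~\ref{cqe}. These statements are theirs; our contribution is the proof.

The proof in \cite{DO}, like the others for difference fields that we know of, deals separately with extensions of the residue field, extensions of the value group, and immediate extensions. The last kind is the expensive one. In \cite{DO} pseudo-Cauchy sequences are perturbed until they behave well under $\sigma$-polynomials, immediate extensions are constructed from them, and maximal immediate extensions are shown to be unique. None of this is needed here, and the three kinds of extension are never distinguished. Nor do we use henselizations or the theorems for fields without an automorphism. The tools are Taylor's formula, Zorn's lemma and compactness.

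The idea is as follows. Let $E$ be a subfield of $K$ and $a\in K\setminus E$. Call a $\sigma$-polynomial $F$ over $E$ {\em regular at $a$} if its Taylor expansion around some $c\in E$, evaluated at $a$, has no cancellation. The leading term of $F(a)$ can then be computed from that of $a-c$. If $F$ is not regular but all its derivatives are, then $F(a)=0$ or $(F,a)$ is in $\sigma$-hensel configuration, and $F$ has a zero that is closer to $a$ than any element of $E$ (Lemma~\ref{root}). So, to extend an embedding of $E$, we adjoin a zero of a simplest irregular polynomial, or an arbitrary element if there is no such polynomial. Used for ordinary polynomials, this step handles algebraic extensions (Section~\ref{alg}). Used for $\sigma$-polynomials, it proves the theorem (Section~\ref{et}).

Several ingredients have a history. Regularity is the notion of \cite[Section 3]{DO}, also found in \cite{Pal}, with the centre allowed to move. For ordinary polynomials its failure is Flenner's {\em collision}, and he shows that a collision forces a nearby zero of some derivative \cite[Section 3]{Fl}, in the spirit of Cohen \cite{Co}. The choice of a simplest badly behaved polynomial goes back to Kaplansky \cite{Ka}; a version without sequences, for immediate extensions of valued differential fields, is in \cite[Section 11.4]{ADH}. Lemma~\ref{root} is the counterpart of \cite[Lemma 4.8]{DO}. What we add is that regularity around a moving centre gives this lemma directly, for arbitrary $a\notin E$, and that no other use of $\sigma$-henselianity is required.

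\section{Preliminaries}\label{prelim}

\noindent
All valued fields have residue characteristic zero, so nonzero integers have value $0$. A valued difference field $\ca{K}$ has underlying field $K$, valuation ring $\ca{O}$ with maximal ideal $\fr{m}$, value group $\Gamma$, and residue map $\pi:\ca{O}\to\bk$, which we extend by $0$ outside $\ca{O}$. The corresponding objects for $\ca{K}'$ are $K',\Gamma',\bk'$, and so on. All induced automorphisms are written $\sigma$. Of a {\em difference subfield} $E$ we only require $\sigma(E)\subseteq E$. A {\em difference embedding} is an embedding of a difference subfield that commutes with $\sigma$.

\bigskip\noindent
{\bf $\sigma$-polynomials.}
A $\sigma$-polynomial over $K$ is a polynomial $F\in K[x_0,x_1,\dots]$, evaluated at $a\in K$ as $F(a):=F(a,\sigma a,\sigma^2a,\dots)$. Its {\em order} is the largest $n$ such that $x_n$ occurs in $F$, and is $-1$ for constants. Those of order at most $0$ are called {\em ordinary}. The {\em complexity} of $F$ is the pair (order, total degree), and complexities are compared lexicographically. Applying a field embedding $f$ to the coefficients of $F$ gives $F^f$.

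Let $\bi,\bj,\bl$ range over finitely supported sequences of natural numbers, and put
$$|\bi|:=\sum_k i_k,\qquad \bs(y)^{\bi}:=\prod_k(\sigma^ky)^{i_k},\qquad \bs^{\bi}\gamma:=\sum_k i_k\sigma^k\gamma .$$
Thus $v(\bs(y)^{\bi})=\bs^{\bi}v(y)$. The map $\bs^{\bi}:\Gamma\to\Gamma$ is strictly increasing for $\bi\ne0$ and bijective for $|\bi|=1$. The {\em derivatives} $F_{(\bi)}$ are the usual Taylor coefficients of the polynomial $F$, so that
\begin{equation}\label{taylor}
F(x+y)=\sum_{\bi}F_{(\bi)}(x)\,\bs(y)^{\bi},\qquad (F_{(\bj)})_{(\bl)}=\binom{\bj+\bl}{\bj}F_{(\bj+\bl)} .
\end{equation}
If $F$ is nonconstant and $\bj\neq0$, then $F_{(\bj)}$ has lower complexity than $F$.

\bigskip\noindent
{\bf RV-structure.}
Let $\RV:=K^\times/(1+\fr{m})\cup\{0\}$, and let $\rv:K\to\RV$ be the natural map. For $x\neq0$ we have $\rv(x)=\rv(y)$ if and only if $v(x-y)>v(x)$. The valuation induces $v_{\rv}:\RV\to\Gamma\cup\{\infty\}$, and we identify $\bk$ with $\rv(\ca{O}^\times)\cup\{0\}$. A finite sum $\sum x_i$ has {\em no cancellation} if $v(\sum x_i)=\min v(x_i)$. Put $\rv(x)\oplus\rv(y):=\rv(x+y)$ if $x+y$ has no cancellation, and $0$ otherwise.

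Let $\ca{R}$ be the three-sorted structure formed by $(\RV;\cdot,{}^{-1},\oplus,0,1,\sigma)$, the ordered difference group $\Gamma$ (with $\infty$), and the difference field $\bk$, together with $v_{\rv}$ and the inclusion $\bk\subseteq\RV$. We regard $\ca{K}$ as the four-sorted structure $(K,\ca{R};\rv,v,\pi)$, with the ring operations and $\sigma$ on $K$. Both $v(x)$ and $\pi(x)$ are definable in $\ca{R}$ from $\rv(x)$. Moreover $v_{\rv}(r)>0$ if and only if $1\oplus r=1$, and $\oplus$ restricts to the addition of $\bk$. Hence $\ca{R}$ is interpretable in its sort $\RV$, uniformly in $\ca{K}$.

Given an embedding $h:\ca{R}\to\ca{R}'$, we write, for $x\in K$ and $x'\in K'$,
$$x\sim x'\quad:\Longleftrightarrow\quad h(\rv(x))=\rv(x').$$
This relation is preserved by products, quotients and $\sigma$. If $x\sim x'$, then $v(x')=h(v(x))$ and $\pi(x')=h(\pi(x))$; in particular $x=0$ if and only if $x'=0$.

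\begin{lemma}\label{sum}
Let $x_i\sim x_i'$ for $i=1,\dots,m$. Then $\sum x_i$ has no cancellation if and only if $\sum x_i'$ has none, and in that case $\sum x_i\sim\sum x_i'$.
\end{lemma}
\begin{proof}
We may assume that $x_1\neq0$ has least value among the $x_i$, so that $x_1'$ has least value among the $x_i'$. Put $\alpha:=\sum\pi(x_i/x_1)$. Then $h(\alpha)=\sum\pi(x_i'/x_1')$. For either sum, absence of cancellation means $\alpha\ne0$. In that case the leading terms of the two sums are $\rv(x_1)\alpha$ and $\rv(x_1')h(\alpha)$.
\end{proof}

\section{Regularity and Taylor Expansions}\label{regularity}

Let $E$ be any subfield of $K$, let $a\in K\setminus E$, and let $F$ be a $\sigma$-polynomial over $E$.

\begin{definition}
For $c\in E$, we say that $F$ is {\em $c$-regular at $a$} if the sum
$$F(a)=\sum_{\bi}F_{(\bi)}(c)\,\bs(a-c)^{\bi}$$
has no cancellation. We say that $F$ is {\em regular at $a$} (over $E$) if it is $c$-regular at $a$ for some $c\in E$, and {\em irregular at $a$} otherwise.
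\end{definition}

\noindent
Constants, including $0$, are regular. The definition expands $F$ around $c$, but regularity can also be read off from the expansion around $a$.

\begin{lemma}\label{centre}
Let $c\in E$ and $\gamma:=v(a-c)$. Then $F$ is $c$-regular at $a$ if and only if
$$v(F(a))\le v(F_{(\bi)}(a))+\bs^{\bi}\gamma\quad\text{for all }\bi .$$
\end{lemma}
\begin{proof}
Put $w(x):=\min_{\bi}\big(v(F_{(\bi)}(x))+\bs^{\bi}\gamma\big)$. Expanding each $F_{(\bi)}(a)$ around $c$ by \eqref{taylor} gives $w(a)\ge w(c)$, and by symmetry $w(a)=w(c)$. Now $c$-regularity says that $v(F(a))=w(c)$, and the displayed inequalities say that $v(F(a))=w(a)$.
\end{proof}

\begin{corollary}\label{regcor}
Let $c,d\in E$.
\begin{enumerate}
\item[(i)] If $F$ is $c$-regular at $a$ and $v(a-d)\ge v(a-c)$, then $F$ is $d$-regular at $a$.
\item[(ii)] If $F\ne0$ is regular at $a$, then $F(a)\ne0$.
\item[(iii)] If $F_{(\bj)}$ is $c$-regular at $a$ and $\delta\in\Gamma$ satisfies $\delta\ge v(a-c)$, then
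$$v(F_{(\bj)}(a))+\bs^{\bj}\delta\ \le\ v(F_{(\bj+\bl)}(a))+\bs^{\bj+\bl}\delta\quad\text{for all }\bl.$$
The inequality is strict when $F_{(\bj)}\ne0$, $\bl\ne0$ and $\delta>v(a-c)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The inequalities of Lemma~\ref{centre} persist when $\gamma$ increases, which gives (i). If $F\ne0$, then some $F_{(\bi)}$ is a nonzero constant, which gives (ii). For (iii) apply the lemma to $F_{(\bj)}$, noting that the binomial coefficient in \eqref{taylor} has value $0$. Strictness follows from (ii), since $\bs^{\bl}$ is strictly increasing.
\end{proof}

\section{Zeroes of $\sigma$-polynomials}\label{zeroes}

We recall the definition of $\sigma$-henselianity used in \cite{DO}, which comes from \cite{Az}.

\begin{definition}\label{shensel}
Let $F$ be a nonconstant $\sigma$-polynomial over $K$, and $a\in K$. The pair $(F,a)$ is in {\em $\sigma$-hensel configuration} if some $\gamma\in\Gamma$ satisfies
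\begin{enumerate}
\item[(H1)] $v(F(a))=\min_{|\bi|=1}\big(v(F_{(\bi)}(a))+\bs^{\bi}\gamma\big)$;
\item[(H2)] $v(F_{(\bj)}(a))+\bs^{\bj}\gamma<v(F_{(\bj+\bl)}(a))+\bs^{\bj+\bl}\gamma$ for all $\bj,\bl\ne0$ with $F_{(\bj)}\neq0$.
\end{enumerate}
We call $\ca{K}$ {\em $\sigma$-henselian} if for all such $F,a,\gamma$ there is $b\in K$ with $F(b)=0$ and $v(b-a)=\gamma$.
\end{definition}

\noindent
This is a first-order axiom scheme. The main theorem of \cite{DO} also lists the hypothesis that $\bk$ is linear difference closed (Axiom 2 there). That hypothesis is a consequence of $\sigma$-henselianity, and we never use it.

\begin{lemma}\label{root}
Let $\ca{K}$ be $\sigma$-henselian, $E$ a subfield of $K$, and $a\in K\setminus E$. Let $F$ be a $\sigma$-polynomial over $E$ that is irregular at $a$, while $F_{(\bj)}$ is regular at $a$ for every $\bj\ne0$. Then $F$ has a zero $b\in K$ such that
$$\rv(b-c)=\rv(a-c)\quad\text{for all }c\in E.$$
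In particular $b\notin E$.
\end{lemma}
\begin{proof}
If $F(a)=0$, take $b=a$. Assume $F(a)\ne0$. As $F$ is nonconstant, there are $\bi$ with $|\bi|=1$ and $F_{(\bi)}\ne0$. For each of these we have $F_{(\bi)}(a)\neq0$ by Corollary~\ref{regcor}(ii), so a unique $\gamma_{\bi}\in\Gamma$ satisfies $v(F(a))=v(F_{(\bi)}(a))+\bs^{\bi}\gamma_{\bi}$. The largest of the $\gamma_{\bi}$, call it $\gamma$, satisfies (H1).

We claim that $\gamma>v(a-c)$ for every $c\in E$. Only finitely many $F_{(\bj)}$ are nonzero. So by Corollary~\ref{regcor}(i), after replacing $c$ by an element of $E$ at least as close to $a$, we may assume that all $F_{(\bj)}$ with $\bj\ne0$ are $c$-regular at $a$. Suppose that $\gamma\le\delta:=v(a-c)$. For $|\bj|=1$ and any $\bl$, (H1) and Corollary~\ref{regcor}(iii) give
$$v(F(a))\ \le\ v(F_{(\bj)}(a))+\bs^{\bj}\delta\ \le\ v(F_{(\bj+\bl)}(a))+\bs^{\bj+\bl}\delta .$$
Every nonzero multi-index has the form $\bj+\bl$ with $|\bj|=1$. Hence $F$ is $c$-regular at $a$ by Lemma~\ref{centre}, a contradiction. This proves the claim.

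The strict form of Corollary~\ref{regcor}(iii) now gives (H2). So $F$ has a zero $b$ with $v(b-a)=\gamma>v(a-c)$ for all $c\in E$.
\end{proof}

\section{Algebraic Extensions}\label{alg}

\noindent
In this section $\ca{K}$ and $\ca{K}'$ are $\sigma$-henselian, $\ca{K}'$ is $|K|^+$-saturated, and $h:\ca{R}\to\ca{R}'$ is an embedding. A ring morphism $f$ from a subring of $K$ into $K'$ is {\em compatible} if $x\sim f(x)$ for all $x$ in its domain. Such a morphism is injective, and its extension to the fraction field is again compatible.

Fix a subfield $E$ of $K$, not necessarily closed under $\sigma$, and a compatible $f:E\to K'$. We say that $a'\in K'$ {\em matches} $a\in K\setminus E$ if
$$a-c\ \sim\ a'-f(c)\quad\text{for all }c\in E.$$
In that case $a'\notin f(E)$.

\begin{lemma}\label{match}
Every $a\in K\setminus E$ is matched by some $a'\in K'$.
\end{lemma}
\begin{proof}
By saturation it suffices to satisfy the condition for all $c$ in a finite nonempty set $C\subseteq E$. Take $d\in C$ with $v(a-d)$ largest, and take $a'$ with $a-d\sim a'-f(d)$. Let $c\in C$. Both $a-d$ and $d-c$ have value at least $v(a-c)$, so the sum $a-c=(a-d)+(d-c)$ has no cancellation. Lemma~\ref{sum} gives $a-c\sim a'-f(c)$.
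\end{proof}

If $f$ is a difference embedding, we call every $\sigma$-polynomial over $E$ {\em admissible}. Otherwise only the ordinary polynomials over $E$ are admissible. In both cases, an admissible $F$ satisfies $F(c)\in E$ and $f(F(c))=F^f(f(c))$ for all $c\in E$, and its derivatives are admissible. In $K'$, regularity is understood over $f(E)$.

\begin{lemma}\label{transfer}
Let $a'$ match $a$, and let $F$ be admissible. Then $F$ is regular at $a$ if and only if $F^f$ is regular at $a'$, and in that case $F(a)\sim F^f(a')$.
\end{lemma}
\begin{proof}
For all $c\in E$ and all $\bi$ we have
$$F_{(\bi)}(c)\,\bs(a-c)^{\bi}\ \sim\ F^f_{(\bi)}(f(c))\,\bs(a'-f(c))^{\bi}.$$
Apply Lemma~\ref{sum}.
\end{proof}

\begin{lemma}\label{step}
Suppose that some admissible polynomial is irregular at some element of $K\setminus E$, and let $F$ be one of least complexity. Then there are $a\in K\setminus E$ and $a'\in K'$ matching $a$ such that $F(a)=0$ and $F^f(a')=0$. Every $\sigma$-polynomial $G$ over $E$ of lower complexity than $F$ is regular at $a$ and satisfies $G(a)\sim G^f(a')$.
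\end{lemma}
\begin{proof}
The $\sigma$-polynomials over $E$ of lower complexity are admissible, hence regular at every element of $K\setminus E$. They include the $F_{(\bj)}$ with $\bj\ne0$. So Lemma~\ref{root} gives a zero $a\in K\setminus E$ of $F$, and $F$ is irregular at $a$ by Corollary~\ref{regcor}(ii). Let $a''$ match $a$. By Lemma~\ref{transfer}, $F^f$ and $a''$ satisfy the hypotheses of Lemma~\ref{root} in $\ca{K}'$. The resulting zero $a'$ of $F^f$ still matches $a$. The last assertion follows from Lemma~\ref{transfer}.
\end{proof}

\begin{corollary}\label{algext}
The map $f$ extends to a compatible embedding of the relative algebraic closure of $E$ in $K$.
\end{corollary}
\begin{proof}
By Zorn's lemma we may assume that $f$ has no compatible extension to a proper algebraic extension of $E$ inside $K$. Suppose that some element of $K\setminus E$ is algebraic over $E$. Its minimal polynomial is irregular at it, so Lemma~\ref{step} yields $F,a,a'$ with $F$ ordinary. Nonzero polynomials over $E$ of smaller degree are regular at $a$, so they do not vanish at $a$. Thus $F$ is a minimal polynomial of $a$ over $E$, and $a\mapsto a'$ extends $f$ to $E(a)$. Every element of $E(a)$ has the form $G(a)$ with $\deg G<\deg F$, so this extension is compatible, a contradiction.
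\end{proof}

\section{The Embedding Theorem}\label{et}

\begin{theorem}\label{embed}
Let $\ca{K},\ca{K}'$ be $\sigma$-henselian, with $\ca{K}'$ $|K|^+$-saturated, and let $h:\ca{R}\to\ca{R}'$ be an embedding. Then every compatible difference embedding $f:E\to K'$ extends to a compatible difference embedding $K\to K'$.
\end{theorem}
\begin{proof}
By Zorn's lemma it suffices to find a proper extension of $f$ when $E\ne K$. All $\sigma$-polynomials over $E$ are admissible.

Suppose first that they are all regular at every element of $K\setminus E$. Take any $a\in K\setminus E$, and let $a'$ match $a$. By Corollary~\ref{regcor}(ii) the elements $a,\sigma a,\dots$ are algebraically independent over $E$. By Lemma~\ref{transfer}, $G(a)\mapsto G^f(a')$ defines a compatible difference embedding of $E(a,\sigma a,\dots)$, as required.

Otherwise take $F,a,a'$ as in Lemma~\ref{step}, and let $n\ge0$ be the order of $F$. The argument just given applies to all $G$ of order less than $n$. It extends $f$ to a compatible embedding of $E(a,\dots,\sigma^{n-1}a)$ that sends $\sigma^ma$ to $\sigma^ma'$ for $m<n$. (For $n=0$ this field is $E$.) By Corollary~\ref{algext} we can extend further to a compatible $g:L\to K'$, where $L$ is the relative algebraic closure of that field in $K$. We show by induction that
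\begin{equation}\label{claim}
\sigma^ma\in L\quad\text{and}\quad g(\sigma^ma)=\sigma^ma'\qquad\text{for all }m\ge0.
\end{equation}
Then $g$ restricts to a compatible difference embedding of $E(a,\sigma a,\dots)$, and we are done.

Let $m=n+k$ with $k\geq0$, and assume \eqref{claim} for all smaller exponents. Let $\be$ be the multi-index with $F_{(\be)}=\partial F/\partial x_n$. This derivative is nonzero and regular at $a$, so $F_{(\be)}(a)\ne0$. Applying $\sigma^k$ to $F(a)=0$ gives
\begin{equation}\label{shift}
F^{\sigma^k}(\sigma^ka,\dots,\sigma^{m-1}a,\sigma^ma)=0 .
\end{equation}
As an equation for $\sigma^ma$ over $L$ this is nontrivial, since its derivative at $\sigma^ma$ is $\sigma^k(F_{(\be)}(a))$. Hence $\sigma^ma\in L$.

Write $g(\sigma^ma)=\sigma^m(a'+\epsilon)$ with $\epsilon\in K'$. Applying $g$ and then $\sigma^{-k}$ to \eqref{shift} gives
$$F^f(a',\dots,\sigma^{n-1}a',\,\sigma^na'+\sigma^n\epsilon)=0 .$$
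Expand in the last variable. Since $F^f(a')=0$, we obtain
\begin{equation}\label{eps}
\sum_{r\ge1}F^f_{(r\be)}(a')\,(\sigma^n\epsilon)^r=0 .
\end{equation}
By Lemma~\ref{transfer} there is $c\in E$ such that $F^f_{(\be)}$ is $f(c)$-regular at $a'$. Because $g$ is compatible and $a'$ matches $a$, we have both
$$\sigma^m(a-c)\sim\sigma^m(a'+\epsilon-f(c))\quad\text{and}\quad\sigma^m(a-c)\sim\sigma^m(a'-f(c)).$$
Hence $\rv(a'+\epsilon-f(c))=\rv(a'-f(c))$, that is, $v(\epsilon)>v(a'-f(c))$. If $\epsilon\ne0$, then Corollary~\ref{regcor}(iii) with $\delta=v(\epsilon)$ shows that the term $r=1$ in \eqref{eps} is nonzero and has strictly smaller value than all the others. This is impossible, so $\epsilon=0$, and \eqref{claim} follows.
\end{proof}

\medskip\noindent
{\bf The Main Result.}
A {\em good map} from $\ca{K}$ to $\ca{K}'$ is a pair $(f,h)$ consisting of an isomorphism $f:E\to E'$ between difference subfields of $K$ and $K'$, and a partial elementary map $h$ from $\ca{R}$ to $\ca{R}'$, such that $h(\rv(x))$ is defined and equal to $\rv(f(x))$ for all $x\in E$.

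\begin{remark}
In \cite{DO} the map $h$ is given by its three components, on $\Gamma$, $\bk$ and $\RV$. They must be understood to be elementary jointly, as above. This is automatic if the first two are induced by an elementary map on $\RV$. It is also necessary for the conclusion of Theorem~\ref{main}, so nothing is lost. For example, if $\Gamma=\mathbb{Q}$, then doubling on $\Gamma$, together with the identity on $E=\mathbb{Q}$, $\bk$ and $\RV$, is elementary on each sort but does not respect $v_{\rv}$.
\end{remark}

\begin{theorem}[Durhan--Onay]\label{main}
Let $\ca{K}$ and $\ca{K}'$ be $\sigma$-henselian valued difference fields of residue characteristic zero. Then every good map from $\ca{K}$ to $\ca{K}'$ is a partial elementary map.
\end{theorem}
\begin{proof}
We first observe:
\begin{itemize}
\item[$(*)$] if $\ca{K}'$ is $|K|^+$-saturated, then every good map $(f,h)$ from $\ca{K}$ to $\ca{K}'$ extends to a good map defined on all of $\ca{K}$.
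\end{itemize}
Indeed, by saturation $h$ extends to an elementary embedding $\ca{R}\to\ca{R}'$. The map $f$ is compatible with this embedding, so Theorem~\ref{embed} applies.

We now show by induction on a formula that all good maps between $\sigma$-henselian fields preserve its truth value. For atomic formulas this follows from the definition, and Boolean connectives are immediate. Suppose that $\exists z\,\phi(z,u)$ holds in $\ca{K}$, where $z$ is a variable of any sort and $u$ is a tuple from the domain of a good map. Let $u'$ be the image of $u$, and let $\ca{K}''$ be a $|K|^+$-saturated elementary extension of $\ca{K}'$. By $(*)$ the map extends to a good map into $\ca{K}''$ whose domain contains a witness for $z$. By induction $\exists z\,\phi(z,u')$ holds in $\ca{K}''$, hence in $\ca{K}'$. The converse follows because the inverse of a good map is good.
\end{proof}

\section{Equivalence and Relative Quantifier Elimination}\label{cqe}

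\noindent
We now recover the results of \cite[Section 7]{DO}. In this section all valued difference fields are $\sigma$-henselian of residue characteristic zero.

\begin{theorem}
We have $\ca{K}\equiv\ca{K}'$ if and only if $\RV\equiv\RV'$. If $\ca{K}\subseteq\ca{K}'$ and $\RV\preceq\RV'$, then $\ca{K}\preceq\ca{K}'$.
\end{theorem}
\begin{proof}
Recall that $\ca{R}$ is uniformly interpretable in $\RV$. If $\RV\equiv\RV'$, then the identity maps on $\mathbb{Q}\subseteq K$ and on $\rv(\mathbb{Q})$ form a good map. In the second statement the inclusion is a good map. Apply Theorem~\ref{main}.
\end{proof}

\begin{theorem}\label{qe}
Let $x$ be a tuple of field variables and $y$ a tuple of variables of the other sorts. Modulo the theory of $\sigma$-henselian valued difference fields of residue characteristic zero, every formula $\phi(x,y)$ is equivalent to one of the form
$$\theta\big(\rv(F_1(x)),\dots,\rv(F_m(x)),y\big),$$
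where $\theta$ is a formula in the language of $\ca{R}$ and the $F_i$ are $\sigma$-polynomials in $x$ over $\mathbb{Z}$.
\end{theorem}
\begin{proof}
Suppose that $(a,r)$ in $\ca{K}$ and $(a',r')$ in $\ca{K}'$ satisfy the same formulas of this form. Since $F(a)=0$ if and only if $\rv(F(a))=0$, the rule $a\mapsto a'$ defines an isomorphism between the difference fields generated by $a$ and by $a'$. Together with the induced map on leading terms and $r\mapsto r'$, it forms a good map. So the two tuples have the same type. The formulas of this form are closed under Boolean combinations, and the result follows by compactness.
\end{proof}

\medskip\noindent
{\bf Cross-sections and Angular Components.}
An {\em angular component} is a group morphism $\ac:K^\times\to\bk^\times$ that agrees with $\pi$ on $\ca{O}^\times$. A {\em cross-section} is a group morphism $s:\Gamma\to K^\times$ with $v\circ s=\mathrm{id}$. Both are required to commute with $\sigma$, and we put $\ac(0)=0$ and $s(\infty)=0$.

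\begin{theorem}
Consider the three-sorted structures $(K,\Gamma,\bk;v,\pi)$, either all expanded by an angular component or all expanded by a cross-section. Modulo their common theory, every formula is equivalent to one without quantifiers over the field sort. Two such structures are elementarily equivalent if and only if $\bk\equiv\bk'$ as difference fields and $\Gamma\equiv\Gamma'$ as ordered difference groups.
\end{theorem}
\begin{proof}
Here we call an isomorphism between substructures good if its restrictions to $\bk$ and to $\Gamma$ are partial elementary maps. Tuples satisfying the same formulas without field quantifiers generate substructures related by a good map. So do the empty tuples if $\bk\equiv\bk'$ and $\Gamma\equiv\Gamma'$. As in the proofs of Theorems~\ref{main} and~\ref{qe}, it therefore suffices to verify $(*)$ for these maps.

A cross-section gives the angular component $\ac(x)=\pi\big(x\,s(-v(x))\big)$, which good maps preserve. In both settings, $\rv(x)\mapsto(\ac(x),v(x))$ identifies $\RV\setminus\{0\}$ with $\bk^\times\times\Gamma$. Extend the two restrictions of the given good map to elementary embeddings of $\bk$ and of $\Gamma$. Together they define an embedding $h:\ca{R}\to\ca{R}'$. The field part of the good map is compatible with $h$, and extends to a compatible difference embedding $f$ of the fraction field $E$ of its domain. In the case of angular components, Theorem~\ref{embed} finishes the proof.

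In the case of cross-sections, put $\Delta:=v(E^\times)$. Then $s(\Delta)\subseteq E$, and $f(s(\delta))=s'(h(\delta))$ for $\delta\in\Delta$. For $c_i\in E$ and $\gamma_i\in\Gamma$ we claim that
$$\sum c_i\,s(\gamma_i)\ \sim\ \sum f(c_i)\,s'(h(\gamma_i)).$$
Collecting terms in the same way on both sides, we may assume that the $\gamma_i$ lie in distinct cosets of $\Delta$. The nonzero terms then have distinct values, and Lemma~\ref{sum} proves the claim. In particular, one side vanishes only if the other does. So $s(\gamma)\mapsto s'(h(\gamma))$ extends $f$ to a compatible difference embedding of $E(s(\Gamma))$. Theorem~\ref{embed} extends it to $K$, and the result preserves the cross-section.
\end{proof}

\end{document}
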